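\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Local limit theorem without irreducibility]{Local limit theorem for reducible random walks on $GL(d,\bbR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

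\begin{abstract}
We prove a non-lattice local limit theorem, in the $L^1$ sense, for the logarithm of the norm of products of iid invertible matrices, without irreducibility and without a gap between the Lyapunov exponents. We assume a finite second moment, proximality of the composition factors that carry the growth rate, and a non-lattice condition on the one-dimensional ones. The limiting density is that of a Brownian last passage time, and in general it is not Gaussian. The main step is to construct two almost collinear copies of the walk whose lengths have any prescribed ratio $e^s$ with $s=o(\sqrt n)$.
\end{abstract}
\maketitle

\section{Introduction}
For a sum of $n$ iid non-lattice random variables with finite variance, the central limit theorem (CLT) describes the distribution on the scale $\sqrt n$. The local limit theorem (LLT) says that the same density still describes it on intervals of bounded length. The error can be measured uniformly in the position of the interval, as in \cite{Stone}, or in $L^1$ with respect to the position, as in \cite{Pro}. This paper concerns the LLT for
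$$
S_n(x)=\ln\|A_n\cdots A_1x\|,
$$
where the $A_i$ are iid invertible matrices and $x\ne0$.

The subject goes back to \cite{FK60}. Le Page \cite{LP} proved the LLT for strongly irreducible and proximal walks with an exponential moment; see also \cite{BL,BQbook}. Under a second moment, the CLT is due to Benoist and Quint \cite{BQ}, and the LLT on $SL(2,\mathbb C)$ to Dinh, Kaufmann and Wu \cite{DKW}. Two recent papers, both assuming an exponential moment, weaken the algebraic hypotheses. Grama, Quint and Xiao \cite{GQX} remove proximality and keep strong irreducibility. They remark that their ideas could also describe totally reducible walks. Barrientos and Malicet \cite{BM} remove irreducibility, assuming that the top Lyapunov exponent is simple and that the norm cocycle is non-arithmetic.

In all these theorems a single irreducible piece of the space grows faster than the rest. As far as we know, the LLT has remained open when several composition factors share the growth rate and are coupled by off-diagonal terms. This is the case for critical affine recursions, and for triangular matrices with identically distributed diagonal entries. The spectral gap behind the results above is then unavailable, the limit law need not be Gaussian, and the off-diagonal terms can cancel each other.

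In this paper we prove the $L^1$ form of the LLT in that situation. Any number of factors may share the growth rate, with any multiplicities and any extensions between them, and the Zariski closure of the walk may be disconnected. Only a second moment is needed. The uniform form of the LLT is false in this generality (Remark \ref{Rem}). We do assume that the dominant factors are proximal, so the theorem of \cite{GQX} is not contained in ours.

Our starting point is the two-point argument of Hafouta \cite{Haf}, devised for inhomogeneous contracting walks. He runs the product against an independent copy and looks at pairs of products which send a vector to the same line. Functions of the direction cannot distinguish the two endpoints, so only the ratio of their lengths remains, and this forces the characteristic function to decay. We use this argument inside one composition factor, to couple two long products which are collinear in that factor and have a prescribed ratio. The passage from approximate translation invariance to an LLT is in the spirit of \cite{RR}.

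The main difficulty is that collinearity in one factor says nothing about the off-diagonal terms. To deal with them we place $K$ coupled pairs in a row near the end of the walk, and choose one member of each pair. We show that near the end a single factor dominates, up to multiplicity. As a consequence the endpoint, divided by the known ratios, is essentially a polynomial of degree less than $d$ in the $K$ choices. Such a polynomial barely changes when a typical variable is flipped. Hence one flip multiplies the whole vector by the prescribed ratio. The argument also needs the global limit law of $S_n(x)$, and we include a proof of it.

\section{Preliminaries and main results}
Let $(A_i)_{i\geq1}$ be iid in $GL(d,\bbR)$ with law $\mu$, and let $N(A)=\max(\|A\|,\|A^{-1}\|)$. Fix $x\neq0$ and put $X_n=A_n\cdots A_1x$.

\begin{assumption}[Second moment]\label{A1}
$\bbE[\ln^2N(A_1)]<\infty$.
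\end{assumption}

By \cite{FKi}, $S_n(x)/n$ converges almost surely to a constant $\lambda$. We replace $A_i$ by $e^{-\lambda}A_i$, that is, $S_n(x)$ by $S_n(x)-n\lambda$, and assume from now on that $\lambda=0$.

Let $\Gamma$ be the semigroup generated by $\operatorname{supp}\mu$, let $G$ be its Zariski closure, and let $G^0$ be the Zariski identity component of the group $G$. Let $V$ be the span of $G^0x$, and let $\cA\subset\operatorname{End}(V)$ be the algebra spanned by $G^0$. By the Wedderburn--Malcev theorem,
$$
\cA=\cR\oplus\bigoplus_{j\in J}\cS_j,
$$
where $\cR$ is the radical, $\cR^d=0$, and the $\cS_j$ are simple algebras with orthogonal units $e_j$ that add up to $1$. The projections $\pi_j:\cA\to\cS_j$ and $\pi=\sum_j\pi_j$ are multiplicative. To $\cS_j$ corresponds an irreducible representation $\rho_j$ on a space $V_j$, and $\|\rho_j(a)\|\asymp\|\pi_j(a)\|$. The $\rho_j$ are the composition factors of the $G^0$-module $V$, each listed once.

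Let $\lambda_j$ be the top Lyapunov exponent, in $\rho_j$, of the walk observed at its returns to $G^0$. By \cite{FKi}, the top exponent on $V$ is $\max_j\lambda_j$, and the vectors with a smaller exponent form a proper invariant subspace. Since $x$ generates $V$, we get $\max_j\lambda_j=0$. We call $j$ \emph{dominant} if $\lambda_j=0$, and denote the set of dominant indices by $J_0$.

A word $(j_1,\dots,j_l)$ is \emph{admissible} if $e_{j_l}\cA e_{j_{l-1}}\cdots\cA e_{j_1}\neq0$. Deleting or repeating a letter preserves admissibility. Since $e_j\cA e_{j'}\subset\cR$ for $j\ne j'$, an admissible word changes its letter fewer than $d$ times. We call $j\in J_0$ \emph{terminal} if it is the last letter of an admissible word $w$ over $J_0$ such that $wj'$ is not admissible for any $j'\in J_0\setminus\{j\}$.

\begin{assumption}[Proximality of the dominant factors]\label{A2}
For each $j\in J_0$, some matrix in $\rho_j(\Gamma\cap G^0)$ has a unique and simple eigenvalue of maximal modulus.
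\end{assumption}

\begin{assumption}[Non-lattice condition]\label{A3}
If $j$ is terminal and $\dim V_j=1$, then the set
$$
\left\{\ln|\rho_j(\alpha)|-\ln|\rho_j(\beta)|:\ \ell\geq1,\ \alpha,\beta\in G^0\cap(\operatorname{supp}\mu)^\ell\right\}
$$
is not contained in $h\bbZ$ for any $h>0$.
\end{assumption}

For $d=1$ this is the usual non-lattice condition. Nothing of this kind is required from factors of higher dimension.

Let $\Pi_t$ be the value of $A_n\cdots A_1$ at its last visit to $G^0$ up to time $t$. By Lemma \ref{Lvar} below, the processes $n^{-1/2}(\ln\|\rho_j(\Pi_{nt})\|)_{j\in J_0}$ converge to a centered Brownian motion $B$, whose covariance may be degenerate. Set
\begin{equation}\label{LPP}
\cM(B)=\max_{(j_1,\dots,j_l)}\ \max_{0=t_0\leq\dots\leq t_l=1}\ \sum_{i=1}^l\big(B_{j_i}(t_i)-B_{j_i}(t_{i-1})\big),
\end{equation}
where the first maximum runs over the admissible words over $J_0$. Our main result is:

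\begin{theorem}[A non-lattice LLT]\label{LLT}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, the variable $\cM(B)$ has a density $p$. For every norm on $\bbR^d$ and every $\psi\in L^1(\bbR)$,
$$
\lim_{n\to\infty}\int_{\bbR}\left|\bbE[\psi(S_n(x)-u)]-\frac1{\sqrt n}\,p\Big(\frac u{\sqrt n}\Big)\int\psi(y)dy\right|du=0.
$$
\end{theorem}

In particular, for a bounded interval $I$ we have
$$
\sqrt n\,\bbP(S_n(x)\in u+I)=|I|\,p(u/\sqrt n)+o(1)
$$
uniformly in $u$ outside a set of Lebesgue measure $o(\sqrt n)$. Letting the matrices act on $\operatorname{End}(\bbR^d)$ and taking $x=\operatorname{Id}$ gives the LLT for $\ln\|A_n\cdots A_1\|$. Theorem \ref{LLT} will be deduced from our second result.

\begin{theorem}[Collinear copies]\label{Col}
Under the same assumptions, for every $\ve>0$ there is $\kappa>0$ with the following property. For all large $n$ and all $|s|\leq\kappa\sqrt n$ there are random vectors $X,X'$, each distributed like $X_n$, such that
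$$
\bbP\Big(\min_\pm\|e^{-s}X'\pm X\|\leq\ve\|X\|\Big)\geq1-\ve .
$$
\end{theorem}

Averaging over $s\in[0,h]$ shows that $S_n(x)$ equidistributes modulo every $h>0$. That is, the norms obey Benford's law.

\subsection{Verification of the assumptions and examples}
By \cite{GM}, Assumption \ref{A2} holds as soon as each dominant $\rho_j(G^0)$ contains a proximal matrix. This covers all triangular walks, and all block triangular walks whose diagonal blocks are Zariski dense in general linear, special linear or symplectic groups.

\vskip0.1cm
(i) Let $Z_n=a_nZ_{n-1}+b_n$, $Z_0=0$, be an affine recursion in dimension at least two, with no common fixed point. Suppose that the linear part is strongly irreducible and proximal, with top exponent $0$. Take $X_n=(Z_n,1)$. The dominant factors are the trivial one and the linear part, and only the latter is terminal. So Theorem \ref{LLT} applies to $\frac12\ln(1+\|Z_n\|^2)$, and $p$ is a half-normal density. In dimension one the corresponding global law goes back to \cite{Gri}.

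\vskip0.1cm
(ii) Let $G$ be the full upper triangular group and $x=(0,\dots,0,1)$. Suppose that the logarithms of the moduli of the diagonal entries are iid and non-lattice, with mean $0$ and variance $1$. Then \eqref{LPP} is the last passage time of \cite{GW}. By \cite{Bar,GTW}, $p$ is the density of the largest eigenvalue of a $d\times d$ GUE matrix.

\begin{remark}\label{Rem}
The integral in Theorem \ref{LLT} cannot be replaced by $\sqrt n\sup_u$. Take $A_i=\operatorname{diag}(e^{\xi_i},e^{-\xi_i})$ with standard normal $\xi_i$, and $x=(1,1)$. For continuous $\psi\geq0$, $\psi\neq0$, with compact support,
$$
\sqrt{2\pi n}\,\bbE[\psi(S_n(x)-u)]\to\int\psi\big(\tfrac12\ln(2\cosh2y)-u\big)dy .
$$
This limit is continuous in $u$, whereas $p$ is half-normal and jumps at $0$. A similar example appears in \cite{GQX}. We do not settle whether uniform convergence holds away from the singularities of $p$.
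\end{remark}

\section{Fluctuations in the dominant factors}
In the proofs the norm is Euclidean, and elements of $G^0$ are restricted to $V$. We write $C,c$ for positive constants that do not depend on $n$.

\subsection{A lazy walk on $G^0$}
Toss independent fair coins and put $T_0=0$. If the $k$-th coin shows heads let $T_k=T_{k-1}$. Otherwise let $T_k$ be the first $n>T_{k-1}$ with $A_n\cdots A_1\in G^0$. The lists $(A_i)_{T_{k-1}<i\leq T_k}$ are iid, and we call them \emph{steps}. The $k$-th step has \emph{duration} $T_k-T_{k-1}$ and product $g_k\in G^0$. Write $g_{a,b}=g_b\cdots g_{a+1}$ and $\bar\tau=\bbE T_1$.

Since $G/G^0$ is finite, $T_1$ has exponential tails. Hence $\zeta_k=\sum_{T_{k-1}<i\leq T_k}\ln N(A_i)$ is in $L^2$, and $\max_{k\leq m}\zeta_k=o(\sqrt m)$ almost surely. The law $\nu$ of $g_k$ has an atom at the identity. The semigroup $\Gamma_\nu$ generated by its support contains $\Gamma\cap G^0$, so it is Zariski dense in $G^0$. As $G^0$ is connected, each $\rho_j$ is strongly irreducible under $\Gamma_\nu$.

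We use the following facts about $\rho=\rho_j$, $j\in J_0$. The first two are in \cite[Chapter III]{BL} and the third is in \cite[Section 4.3]{BQ}.

\vskip0.1cm
(F1) For $v,v'\neq0$, almost surely $\sup_k\|\rho(g_{0,k})\|/\|\rho(g_{0,k})v\|<\infty$, and the angle between the lines of $\rho(g_{0,k})v$ and $\rho(g_{0,k})v'$ tends to $0$. If $\dim V_j\geq2$, the top exponent of $\wedge^2\rho$ is negative.

\vskip0.1cm
(F2) By the singular value decomposition, write $\rho(g)=\|\rho(g)\|\,v(g)\otimes f(g)+E(g)$. Here $v(g)$ is a unit vector, $f(g)$ is a unit functional, and $\|E(g)\|$ is the second singular value ($E=0$ in dimension one). The lines of $v(g_{0,k})$ and of $f(g_{0,k})$ converge in law to measures $\omega$ and $\omega^*$ which vanish on proper projective subspaces.

\vskip0.1cm
(F3) There is a continuous function $\phi$ on the projective space of $V_j$ such that $\sigma_j(g,v)=\ln\|\rho(g)v\|+\phi(\rho(g)v)-\phi(v)$ has $\nu$-mean zero for every unit vector $v$.

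\vskip0.1cm
By (F3), $\ln\|\rho(g_{0,k})v\|$ is a martingale plus a bounded term, and the increments are bounded by $\zeta_k+C$. Applying this to a basis gives, for every stopping time $\theta$ and $r\geq1$,
\begin{equation}\label{stop}
\bbP(\ln\|\rho(g_{0,\theta})\|>r)\leq C(1+\bbE\theta)r^{-2}.
\end{equation}
Next, $\|E(g)\|^2\leq\|\wedge^2\rho(g)\|$, and in dimension at least two $\bbE\ln\|\wedge^2\rho(g_{0,k_0})\|<0$ for some $k_0$. Submultiplicativity and Chebyshev's inequality give
\begin{equation}\label{s2}
\bbP(\|E(g_{0,k})\|>e^{-ck})\leq C/k.
\end{equation}

\subsection{Growth of the variance}
\begin{lemma}\label{Lvar}
The processes $m^{-1/2}(\ln\|\rho_j(g_{0,\lfloor mt\rfloor})\|)_{j\in J_0}$ converge in law to a centered Brownian motion $W$. If $j\neq j'$ then $W_j-W_{j'}$ is nondegenerate. If $\rho_j$ is nontrivial then $W_j$ is nondegenerate.
\end{lemma}
Since $T_k/k\to\bar\tau$, the process in \eqref{LPP} is $B(t)=W(t/\bar\tau)$.
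\begin{proof}
By (F1), any two trajectories on the product of the projective spaces of the $V_j$, $j\in J_0$, approach each other. So there is a unique stationary measure $\hat\omega$ on this product, and the empirical measures converge to it. The conditional covariance of the martingale increments $(\sigma_j)_j$ is a continuous function of the position. The martingale invariance principle and (F1) give the convergence, with covariance $\int\sigma_j\sigma_{j'}\,d\nu\,d\hat\omega$.

Let $\rho=\rho_j$, and let $\rho'$ be either $\rho_{j'}$ or the trivial representation. Suppose that the difference of their Brownian motions vanishes. We show that $\rho$ and $\rho'$ are isomorphic. The two centered cocycles agree on $\operatorname{supp}\nu\times\operatorname{supp}\hat\omega$, and $\operatorname{supp}\hat\omega$ is invariant. Hence $\|\rho(g)v\|\asymp\|\rho'(g)v'\|$ for $g\in\Gamma_\nu$ and unit vectors $(v,v')$ coming from $\operatorname{supp}\hat\omega$. These vectors span the two spaces, so $\|\rho(g)\|\asymp\|\rho'(g)\|$ on $\Gamma_\nu$.

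Along a typical trajectory, take a limit point $(a,a')$ of the pairs $(\rho(g_{0,k}),\rho'(g_{0,k}))$ divided by $\|\rho(g_{0,k})\|$. Both $a$ and $a'$ have rank one, by (F1). For $g\in\Gamma_\nu$, the matrices $(a\rho(g))^k$ and $(a'\rho'(g))^k$ have comparable norms, uniformly in $k$. Therefore $\operatorname{tr}(a\rho(g))^2=\operatorname{tr}(a'\rho'(g))^2$. This identity extends to the irreducible variety $G^0$, where it gives $\operatorname{tr}(a\rho(g))=\pm\operatorname{tr}(a'\rho'(g))$ with a fixed sign. Irreducible representations with a common nonzero coefficient are isomorphic.
\end{proof}

\subsection{A maximal inequality}
\begin{lemma}\label{Lmax}
We have
$$
q(r):=\limsup_{m\to\infty}\bbP\Big(\max_{0\leq a\leq b\leq m}\ln\|g_{a,b}\|>r\sqrt m\Big)=o(r^{-2}),\qquad r\to\infty.
$$
\end{lemma}
\begin{proof}
Let $Y_{a,b}=\ln\|\pi(g_{a,b})\|$ and $M_m=\max_{0\leq a\leq b\leq m}Y_{a,b}$. Expand $g_{a,b}$ using $g_i=\pi(g_i)+(g_i-\pi(g_i))$. A nonzero term has fewer than $d$ factors from $\cR$, so
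$$
\ln\|g_{a,b}\|\leq dM_m+d\max_{i\leq m}\zeta_i+d\ln(Cm).
$$
It is therefore enough to prove the estimate for $M_m$.

We use the argument of \cite{HJ}. Let $y>0$ and let $b_0$ be the first $b$ with $M_b>y$. If $Y_{a,b}>3y$ and all $Y_{i-1,i}\leq y$, then $b\geq b_0$, and $Y_{\max(a,b_0),b}>y$ by subadditivity. The strong Markov property gives
\begin{equation}\label{HJ}
\bbP(M_m>3y)\leq m\bbP(Y_{0,1}>y)+\bbP(M_m>y)^2 .
\end{equation}
Put $p_m=\bbP(M_m>r\sqrt m)$. Cut $[0,81m]$ into $81$ equal parts. Then $M_{81m}$ is at most twice the largest of $81$ copies of $M_m$, plus $\max_{i\leq i'\leq81}Y_{im,i'm}$. By \eqref{HJ} with $y=r\sqrt m$,
$$
p_{81m}\leq81p_m^2+\beta(r),\qquad\beta(r)=\frac{81\,\bbE[(Y_{0,1}^+)^2]}{r^2}+81^2\sup_k\bbP\Big(Y_{0,k}>\frac{r\sqrt k}3\Big).
$$
Lemma \ref{Lvar} and the negativity of the non-dominant exponents show that $\beta(r)\to0$. Also $p_1\leq\beta(r)$. Once $\beta(r)\leq1/324$, induction gives $p_{81^i}\leq2\beta(r)$ for all $i$. As $M_m$ increases with $m$, the sequence $M_m/\sqrt m$ is tight.

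Finally, $m\bbP(Y_{0,1}>r\sqrt m)\to0$. So by \eqref{HJ} the function $q_0(r)=\limsup_mp_m$ satisfies $q_0(3r)\leq q_0(r)^2$. Since it tends to $0$, it decays faster than any power of $r$.
\end{proof}

\section{The global limit law and the last factor}
\subsection{Absence of cancellations}
Escape from subvarieties is a familiar property of Zariski dense walks; see \cite{Aoun,BB} for quantitative versions. We need a qualitative version for a general $\nu$, and prove it by a two-point argument.

\begin{lemma}\label{Lanti}
For every $\ve>0$ there are $m_0$ and $c>0$ such that, for every linear map $\Psi$ from $\cA$ to a normed space,
$$
\bbP(\|\Psi(g_{0,m_0})\|\geq c\|\Psi\|)\geq1-\ve.
$$
\end{lemma}
\begin{proof}
Let $D=\dim\cA$ and $H=(G^0)^D$. Let $\gamma_m\in H$ consist of $D$ independent copies of $g_{0,m}$. The law of $\gamma_1$ has an atom at the identity, and its support generates a Zariski dense subsemigroup of the connected group $H$. We claim that $\bbP(\gamma_m\in Z)\to0$ for every proper Zariski closed $Z\subset H$.

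We use induction on $\dim Z$ and may assume that $Z$ is irreducible. Let $Z_l,Z_l'$ be independent copies of $\gamma_l^{-1}Z$, independent of $\gamma_m$. By the Cauchy--Schwarz inequality,
$$
\bbP(\gamma_{m+l}\in Z)^2\leq\bbP(\gamma_m\in Z_l\cap Z_l').
$$
When $Z_l\neq Z_l'$ the intersection is empty or has smaller dimension. By induction and dominated convergence,
$$
\limsup_m\bbP(\gamma_m\in Z)^2\leq\bbP(Z_l=Z_l')=\|\cL^l\mathbf 1_{\{Z\}}\|_2^2 .
$$
Here $\cL F(Y)=\bbE[F(\gamma_1Y)]$ is a contraction of the $\ell^2$ space over the set of translates of $Z$. The atom at the identity gives $\|\cL^{l+1}-\cL^l\|\to0$. By the mean ergodic theorem, $\cL^l$ converges strongly to the projection onto the fixed vectors.

Suppose that $F\neq0$ is fixed. The finite set of translates at which $|F|$ is maximal is preserved by almost every $\gamma_1$. Its stabilizer is Zariski closed, hence equal to $H$. By connectedness each of these translates is $H$-invariant, which is impossible. This proves the claim.

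Now let $Z$ be the set of $D$-tuples that are linearly dependent in $\cA$, and choose $m_0$ with $\bbP(\gamma_{m_0}\in Z)<\ve^D$. Consider the event that some unit functional on $\cA$ has modulus at most $c$ at all $D$ coordinates of $\gamma_{m_0}$. As $c\downarrow0$ it decreases to $\{\gamma_{m_0}\in Z\}$. So for small $c$, every unit functional $\ell$ satisfies $\bbP(|\ell(g_{0,m_0})|\leq c)^D\leq\ve^D$. For a general $\Psi$, compose it with a norming functional.
\end{proof}

For a linear map $\Phi$ from $\cA$ to a normed space and $h_1,\dots,h_K\in\cA$, set
$$
\cN_\Phi(h_1,\dots,h_K)=\sup_{a_i\in\cA,\ \|a_i\|\leq1}\|\Phi(a_Kh_Ka_{K-1}\cdots a_1h_1a_0)\|.
$$
Call a word $(j_1,\dots,j_l)$ \emph{$\Phi$-admissible} if $\cN_\Phi(e_{j_1},\dots,e_{j_l})\neq0$.

\begin{lemma}\label{Lalg}
Let $K\geq d$. There are $C,c>0$ such that for all $h_1,\dots,h_K\in\cA$,
$$
c\max\prod_{i=1}^K\|\rho_{j_i}(h_i)\|\leq\cN_\Phi(h_1,\dots,h_K)\leq C\max\prod_{i\in I}\|h_i\|\prod_{i\notin I}\|\rho_{j_i}(h_i)\| .
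$$
The left maximum is over $\Phi$-admissible words of length $K$. The right one is over sets $I$ with $|I|<d$ and $\Phi$-admissible words $(j_i)_{i\notin I}$.
\end{lemma}
\begin{proof}
For the upper bound, expand each $h_i$ into its components in $\cR$ and the $\cS_j$, and use $\cR^d=0$.

For the lower bound fix a $\Phi$-admissible word. Choose $a_i\in\cR^{m_i}$, where $\cR^0=\cA$, such that $w=\Phi(a_Ke_{j_K}\cdots a_1e_{j_1}a_0)\neq0$ and $\sum m_i$ is as large as possible. Then $w$ does not change if each $e_{j_i}$ is replaced by $e_{j_i}+r_i$ with $r_i\in e_{j_i}\cR$. Indeed, $r_ia_{i-1}\in e_{j_i}\cR^{m_{i-1}+1}$, so every term containing some $r_i$ is killed by $\Phi$.

Let $(b_k)$ be a basis of $\cS_j$. Since $\cS_j$ is simple, for each $s\in\cS_j$ of norm one we can write $e_j=\sum_{k,l}c_{kl}b_ksb_l$. By compactness the coefficients can be taken uniformly bounded. Hence, if $\pi_j(h)\neq0$,
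$$
\sum_{k,l}c_{kl}b_khb_l=\|\pi_j(h)\|(e_j+r)
$$
with bounded $c_{kl}$ and $r\in e_j\cR$. Substituting this for each $i$ gives $\|w\|\prod_i\|\pi_{j_i}(h_i)\|\leq C\cN_\Phi(h_1,\dots,h_K)$.
\end{proof}

\subsection{Convergence to the last passage time}
Define $\cM_\Phi$ by \eqref{LPP}, using the $\Phi$-admissible words over $J_0$.

\begin{proposition}\label{Pglob}
Suppose that some dominant letter is $\Phi$-admissible. Then $m^{-1/2}\ln\|\Phi(g_{0,m})\|$ converges in law to $\cM_\Phi(W)$. The convergence is joint for finitely many such maps $\Phi$.
\end{proposition}
\begin{proof}
Fix $K\geq d$ and $\ve>0$, and take $m_0$ from Lemma \ref{Lanti} with $\ve/(K+1)$ in place of $\ve$. Write $g_{0,m}=w_Kh_Kw_{K-1}\cdots w_1h_1w_0$, where each $w_i$ consists of $m_0$ steps and each $h_i$ of $m/K+O(1)$ steps. Condition on the $h_i$, and apply Lemma \ref{Lanti} to one variable at a time of the multilinear map defining $\cN_\Phi$. With probability at least $1-\ve$,
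$$
c^{K+1}\cN_\Phi(h_1,\dots,h_K)\leq\|\Phi(g_{0,m})\|\leq\cN_\Phi(h_1,\dots,h_K)\prod_i\|w_i\| .
$$
Let $\xi_{ij}=m^{-1/2}\ln\|\rho_j(h_i)\|$. For $j\in J_0$ these variables converge jointly to the increments $W_j(i/K)-W_j((i-1)/K)$. For $j\notin J_0$ they tend to $-\infty$ in probability. Let $\cM^K_\Phi$ be the maximum of $\sum_i\xi_{i,j_i}$ over the $\Phi$-admissible words of length $K$ over $J_0$.

In the upper bound of Lemma \ref{Lalg}, the words containing a non-dominant letter are negligible, by Lemma \ref{Lmax}. Each of the other words can be extended to the positions in $I$ by repeating letters. So with probability tending to one,
$$
|m^{-1/2}\ln\cN_\Phi-\cM^K_\Phi|\leq d\max_{i\leq K,\,j\in J_0}|\xi_{ij}|+d\max_{i\leq K}m^{-1/2}\ln^+\|h_i\|+o(1).
$$
Let $m\to\infty$ and then $K\to\infty$. The first term on the right tends to $0$ in probability because $W$ is continuous. So does the second, because $Kq(r\sqrt K)\to0$ for every $r>0$. Finally, the limit of $\cM^K_\Phi$ is $\cM_\Phi(W)$ with the times restricted to multiples of $1/K$, and this tends to $\cM_\Phi(W)$ as $K\to\infty$.
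\end{proof}

For $j\in J_0$ let $\cI_j$ be the two-sided ideal generated by $e_j$, and for $y\in V$ set
$$
\|y\|_j=\sup\{\|ay\|:a\in\cI_j,\ \|a\|\leq1\}.
$$
For $0<\delta<1/2$ put $n_-=\lfloor(1-\delta)n/\bar\tau\rfloor$, $n_+=\lceil(1+\delta)n/\bar\tau\rceil$ and
$$
y=g_{0,n_-}x,\qquad R=\max_{n_-\leq a\leq b\leq n_+}\ln\|g_{a,b}\|+\max_{k\leq n_+}\zeta_k .
$$

\begin{proposition}\label{Plast}
(a) $S_n(x)/\sqrt n$ converges in law to $\cM(B)$.
\vskip0.1cm
(b) $R/\sqrt n$ and $(S_n(x)-\ln\|y\|)/\sqrt n$ tend to $0$ in probability when $n\to\infty$ and then $\delta\to0$.
\vskip0.1cm
(c) For every $\ve>0$ there is $\eta>0$ such that the following holds for each $\delta$ and all large $n$. With probability at least $1-\ve$ there is a terminal $j$ such that
$$
\|y\|_{j'}\leq e^{-4\eta\sqrt n}\|y\|\quad\text{for all }j'\in J_0\setminus\{j\}.
$$
\end{proposition}
\begin{proof}
The statement about $R$ follows from Lemma \ref{Lmax}. With probability tending to one $T_{n_-}\leq n<T_{n_+}$, and then
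$$
\ln\|g_{0,n_+}x\|-R\leq S_n(x)\leq\ln\|y\|+R .
$$
For $\Phi(b)=bx$ the $\Phi$-admissible words are the admissible ones, since $\cA x=V$. Proposition \ref{Pglob} and Brownian scaling now give (a). Moreover, the nonnegative variable $(\ln\|y\|+R-S_n(x))/\sqrt n$ is a difference of two variables with the same limit law. So it tends to $0$ in probability, which gives (b).

For (c), let $\Phi_j(b)$ be the linear map $a\mapsto abx$ on $\cI_j$. Then $\|\Phi_j(g_{0,n_-})\|=\|y\|_j$, and a word $w$ is $\Phi_j$-admissible exactly when $wj$ is admissible. Write $\cM=\cM(W)$ and $\cM_j=\cM_{\Phi_j}(W)\leq\cM$. By Proposition \ref{Pglob}, it suffices to show that almost surely $\cM_j=\cM$ for exactly one $j$, and that this $j$ is terminal.

Call a word together with its times in \eqref{LPP} a path, and discard the letters to which it gives zero time. If an optimal path ends with $j$ then $\cM_j=\cM$. Conversely, suppose that $\cM_{j'}=\cM$ is attained by a path ending with $j\neq j'$. We may switch this path to $j'$ at time $1-t$. For small $t$ its value changes by the increment of $W_{j'}-W_j$ over $[1-t,1]$. By Lemma \ref{Lvar}, this increment is almost surely positive for some arbitrarily small $t$, which contradicts optimality. Thus $\cM_j=\cM$ if and only if some optimal path ends with $j$.

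If this happens for two indices $j\neq j'$, then for some rational $t>0$ the best paths that spend $[1-t,1]$ in $j$ and in $j'$ have the same value. The increment of $W_j-W_{j'}$ over $[1-t,1]$ then equals a function of $W|_{[0,1-t]}$, and this has probability zero. So $j$ is unique. If the optimal word could be extended by some $j'\neq j$ we would have $\cM_{j'}=\cM$. Hence $j$ is terminal.
\end{proof}

\section{Upper bounds on the characteristic functions: collinear copies in one factor}
By a \emph{stopped string} we mean a random sequence of steps distributed like the first $\theta$ steps of the walk, for some stopping time $\theta$. We denote a string and its product by the same letter.

\begin{proposition}\label{Pblock}
Let $j$ be terminal and $\rho=\rho_j$. For all $\ve,\vartheta>0$ there is $\kappa>0$ such that the following holds for all large $n$ and all $|s|\leq\kappa\sqrt n$. There are two stopped strings $h^0,h^1$, each with at least $n^{0.9}$ steps, and a real random variable $\mathsf c$, such that with probability at least $1-\ve$ the strings have the same duration, this duration is at most $\vartheta n$, and
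$$
\big|\ln|\mathsf c|-s\big|\leq\ve,\qquad\|\rho(h^1)-\mathsf c\rho(h^0)\|\leq e^{-n^{0.8}}.
$$
\end{proposition}

\subsection{Reduction to a sum of independent variables}
A \emph{$k$-segment} is a string stopped as soon as its duration is at least $k$. Its duration exceeds $k$ by an amount whose expectation is bounded uniformly in $k$, because $G/G^0$ is finite. A \emph{junction} is a string of $\lceil n^{0.9}\rceil$ steps. A \emph{$k$-cell} $u'bu$ consists of a junction $u$, a $k$-segment $b$ and a junction $u'$, all independent.

Let $L=\lceil\ln^2n\rceil$, and let $k_*$ be the largest power of $2$ not exceeding $\vartheta n/(4L)$. Let $h$ be the concatenation of $L$ independent $k$-cells for each $k=1,2,4,\dots,k_*$. It is a stopped string with $O(\ln^3n)$ cells. With probability tending to one its duration is at most $\vartheta n$ and it has $O(n)$ steps. By Lemma \ref{Lvar}, $\ln\|\rho(h)\|/\sqrt n$ is tight.

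Let $\cF$ be generated by all the junctions and the durations of all the segments. Given $\cF$ the segments are independent. With the notation of (F2), attach to the $i$-th cell the number
$$
z_i=f(u_i')\rho(b_i)v(u_i).
$$
Replace each junction matrix $\rho(u)$ in $\rho(h)$ by its rank one part. The resulting matrix is $Z\Xi$, where $Z=\prod_iz_i$ and $\Xi$ is an $\cF$-measurable matrix. By \eqref{stop} and \eqref{s2}, with probability tending to one all junctions and segments have norm at most $e^{n^{0.6}}$ in $\rho$, and all junctions satisfy $\|E(u)\|\leq e^{-cn^{0.9}}$. On this event, for large $n$,
\begin{equation}\label{rank1}
\|\rho(h)-Z\Xi\|\leq e^{-n^{0.85}}.
\end{equation}
Put $\Sigma=\ln\|Z\Xi\|$. By \eqref{rank1}, $\bbP(\Sigma=-\infty)\to0$ and $\Sigma/\sqrt n$ is tight. Let
$$
\varphi(t)=\bbE[e^{it\Sigma};\Sigma>-\infty\,|\,\cF].
$$
We will prove that for every $t_1>0$ there is $c>0$ such that, for large $n$,
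\begin{equation}\label{char}
\bbE|\varphi(t)|^2\leq e^{-cnt^2}+e^{-cL},\qquad|t|\leq t_1 .
\end{equation}

For a $k$-cell, let $b'$ be a copy of its segment $b$ which is conditionally independent of $b$ given the duration. Keep the same junctions, let $z,z'$ be the two resulting numbers, and set
$$
\gamma_k(t)=\bbE\big[1-\cos(t\ln|z/z'|);\,zz'\neq0\big].
$$
Squaring the conditional characteristic function of each $\ln|z_i|$, and using the independence of the cells, we get
\begin{equation}\label{prod}
\bbE|\varphi(t)|^2\leq\prod_{k=1,2,4,\dots,k_*}(1-\gamma_k(t))^L .
\end{equation}
The law of $(b,b')$ dominates the law of two independent $k$-segments restricted to the event that their durations agree. That event has probability at least some $c_1>0$, uniformly in $k$.

\subsection{The characteristic function around the origin}
The representation $\rho$ is nontrivial, either because $\dim V_j\geq2$ or by Assumption \ref{A3}. The number of steps in a $k$-segment is asymptotic to $k/\bar\tau$. So by Lemma \ref{Lvar}, for independent $k$-segments the variable $k^{-1/2}(\ln\|\rho(b)\|-\ln\|\rho(b')\|)$ converges in law to a nondegenerate Gaussian.

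By (F2), $f(av)\neq0$ for $\omega^*\otimes\omega$-almost every $(f,v)$, for each matrix $a\neq0$. By compactness,
$$
\lim_{r\to0}\limsup_{n\to\infty}\sup_{\|a\|=1}\bbP(|f(u')av(u)|\leq r)=0 .
$$
Hence $\ln|z|-\ln\|\rho(b)\|$ is bounded with probability as close to one as we wish, uniformly in $k$ and in large $n$, and the same holds for $z'$. It follows that there are $k_0$ and $0<a_1<a_2$ such that, for $k\geq k_0$ and large $n$,
$$
\bbP\big(a_1\sqrt k\leq\big|\ln|z/z'|\big|\leq a_2\sqrt k\big)\geq c_1/2 .
$$
Therefore $\gamma_k(t)\geq ckt^2$ when $k\geq k_0$ and $|t|\leq(a_2\sqrt k)^{-1}$.

If $|t|\leq(a_2\sqrt{k_*})^{-1}$, use $k=k_*$ in \eqref{prod}. Since $Lk_*\asymp n$, this gives the bound $e^{-cnt^2}$. If $(a_2\sqrt{k_*})^{-1}<|t|\leq t_0:=(2a_2\sqrt{k_0})^{-1}$, use the largest power of two $k$ with $|t|\leq(a_2\sqrt k)^{-1}$. This gives the bound $e^{-cL}$.

\subsection{The characteristic function away from $0$}
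For fixed $k$, by (F2), $\gamma_k(t)$ converges as $n\to\infty$, locally uniformly in $t$, to the continuous function
$$
\gamma_k^\infty(t)=\bbE[1-\cos(t\ln|\Delta|)],\qquad\Delta=\frac{f\rho(b)v}{f\rho(b')v},
$$
where $(f,v)$ has law $\omega^*\otimes\omega$ and is independent of $(b,b')$. We claim that for each $t\neq0$ we have $\gamma_k^\infty(t)>0$ for all large $k$. By compactness of $\{t_0\leq|t|\leq t_1\}$ and \eqref{prod}, this will complete the proof of \eqref{char}.

Suppose first that $\dim V_j\geq2$. There are $\alpha_1,\alpha_2\in\Gamma\cap G^0$ such that $\rho(\alpha_1\alpha_2)$ and $\rho(\alpha_2\alpha_1)$ are not proportional. Otherwise the attracting line of a proximal element would be invariant. Put $\alpha=\alpha_1\alpha_2$ and $\beta=\alpha_2\alpha_1$. If instead $\dim V_j=1$, use Assumption \ref{A3} to choose $\alpha,\beta$ with $t\ln|\rho(\alpha)/\rho(\beta)|\notin2\pi\bbZ$.

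In both cases $\alpha,\beta\in G^0$ are products of the same number $\ell$ of elements of $\operatorname{supp}\mu$. The stated property of the pair is open, and it survives left multiplication by a common matrix. Let $k\geq\ell$. With positive probability, two independent $k$-segments begin close to $\alpha$ and $\beta$, and then stay close to one common continuation. So with positive probability $(b,b')$ has the same property.

In dimension one this proves the claim. In higher dimension, if $\rho(b)$ and $\rho(b')$ are not proportional then $f(\rho(b)-r\rho(b'))v\neq0$ almost surely, for each real $r$. So $\Delta$ has no atoms given $(b,b')$, and again $\gamma_k^\infty(t)>0$.

\subsection{Proof of Proposition \ref{Pblock}}
Let $U$ be an independent variable with a density, such that $\bbP(|U|>\ve/2)\leq\ve/8$ and the characteristic function of $U$ is supported in some $[-t_1,t_1]$. Let $\chi$ be the conditional density of $\Sigma+U$ on $\bbR$, given $\cF$. By Plancherel's theorem and \eqref{char},
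$$
\bbE\|\chi-\chi(\cdot-s)\|_2^2\leq s^2\int_{-t_1}^{t_1}t^2\,\bbE|\varphi(t)|^2dt\leq Cs^2n^{-3/2}.
$$
Use the Cauchy--Schwarz inequality on $[-2r\sqrt n,2r\sqrt n]$. For $|s|\leq\kappa\sqrt n$ and $\kappa\leq r$ we get
$$
\bbE\|\chi-\chi(\cdot-s)\|_1\leq2\bbP(|\Sigma+U|>r\sqrt n)+C\kappa\sqrt r .
$$
Choose $r$ large, by tightness, and then $\kappa$ small, so that the right hand side is at most $\ve/4$.

By maximal coupling given $\cF$, there are two copies $(h^0,U^0)$ and $(h^1,U^1)$ of $(h,U)$ with the same junctions and the same durations, such that
$$
\Sigma^1+U^1=\Sigma^0+U^0+s\in\bbR
$$
with probability at least $1-\ve/2$ for large $n$. The two copies share the matrix $\Xi$. So $\mathsf c=Z^1/Z^0$ satisfies $\ln|\mathsf c|=s+U^0-U^1$, and \eqref{rank1} gives the required bound on $\rho(h^1)-\mathsf c\rho(h^0)$.
\qed

\section{From one factor to the whole space: proof of Theorems \ref{Col} and \ref{LLT}}
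\subsection{Polynomials of bounded degree}
For $\xi\in\{0,1\}^K$ let $\xi^{(i)}$ be $\xi$ with the $i$-th coordinate flipped. The next lemma belongs to the theory of polynomial threshold functions, and the proof is a random restriction argument of the kind used in \cite{KKL}.

\begin{lemma}\label{Lpoly}
For every $\ve>0$ there is $K=K(d,\ve)$ such that every polynomial $P:\{0,1\}^K\to\bbR^d$ of degree at most $d$ satisfies
$$
\bbP\big(\|P(\xi^{(i)})-P(\xi)\|>\ve\|P(\xi)\|\big)\leq\ve,
$$
where $\xi$ and $i$ are independent and uniformly distributed.
\end{lemma}
\begin{proof}
Let $K=M^l$. Choose uniformly a chain $\{1,\dots,K\}=I_0\supset I_1\supset\dots\supset I_l=\{i\}$ with $|I_{r+1}|=|I_r|/M$, independently of $\xi$. Let $Q_r$ be the subcube through $\xi$ whose free coordinates are $I_r$. Given $Q_0,\dots,Q_r$, each of $\xi$ and $\xi^{(i)}$ is uniform on $Q_r$. Let $m_r$, $V_r$ and $N_r^2$ be the averages over $Q_r$ of $P$, $\|P-m_r\|^2$ and $\|P\|^2$. Fix a small $\beta>0$, and call $Q_r$ \emph{flat} if $V_r\leq\beta^2\|m_r\|^2$.

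Condition on $Q_0,\dots,Q_r$. If $N_r=0$ then $Q_{r+1}$ is flat, so assume $N_r>0$. Bonami's lemma \cite[Chapter 9]{OD}, applied to each coordinate of $P$, gives $\bbE\|P(\xi)\|^4\leq9^dN_r^4$. By the Paley--Zygmund inequality, $\|P(\xi)\|\geq N_r/2$ with probability at least $9^{-d}/2$. On the other hand, each Walsh monomial of $P|_{Q_r}$ meets $I_{r+1}$ with probability at most $d/M$. Hence
$$
\bbE\|P(\xi)-m_{r+1}\|^2=\bbE V_{r+1}\leq dN_r^2/M .
$$
If $M$ is large in terms of $d$ and $\beta$, then with probability at least $9^{-d}/4$ we have both $\|m_{r+1}\|\geq N_r/4$ and $V_{r+1}\leq\beta^2N_r^2/16$. In that case $Q_{r+1}$ is flat.

Thus some $Q_r$ is flat with probability at least $1-(1-9^{-d}/4)^l$. Condition on the chain of subcubes up to the first flat one. By Chebyshev's inequality, both $P(\xi)$ and $P(\xi^{(i)})$ are within $\sqrt\beta\|m_r\|$ of $m_r$ with probability at least $1-2\beta$. It remains to take $\beta$ small and $l$ large.
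\end{proof}

\subsection{Proof of Theorem \ref{Col}}
We prove the statement with $O(\ve)$ in place of $\ve$, where the implied constants are absolute. Take $K$ from Lemma \ref{Lpoly} and $\eta$ from Proposition \ref{Plast}(c). By Proposition \ref{Plast}(b), choose $\delta$ such that for large $n$, with probability at least $1-\ve$,
\begin{equation}\label{good}
\begin{gathered}
T_{n_-}\leq(1-\delta/2)n,\qquad T_{n_+}>n,\\
(K+1)R\leq\eta\sqrt n,\qquad S_n(x)\geq\ln\|y\|-\eta\sqrt n .
\end{gathered}
\end{equation}
Take $\kappa\leq\eta/(2K)$ for which Proposition \ref{Pblock} holds for all terminal indices, with $\ve/K$ in place of $\ve$ and with $\vartheta=\delta/(2K)$. Let $|s|\leq\kappa\sqrt n$.

Run the first $n_-$ steps. Choose a terminal index $j$, as a function of $y$, which satisfies the conclusion of Proposition \ref{Plast}(c) whenever there is one. Given these steps, take $K$ independent triples $(h_i^0,h_i^1,\mathsf c_i)$ from Proposition \ref{Pblock} for this $j$ and $s$. Take also one independent infinite sequence of steps. For $\xi\in\{0,1\}^K$, concatenate the first $n_-$ steps, the strings $h_1^{\xi_1},\dots,h_K^{\xi_K}$ and the infinite sequence. By the strong Markov property the result is a sequence of iid steps. So its position $X(\xi)$ after $n$ of the original matrices is distributed like $X_n$.

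Independently of all this, choose $i_0$ uniformly, choose $\xi$ uniformly subject to $\xi_{i_0}=0$, and put $\xi'=\xi^{(i_0)}$. We will show that $X=X(\xi)$ and $X'=X(\xi')$ have the required property.

For large $n$ the following hold simultaneously with probability $1-O(\ve)$:
\begin{itemize}
\item the conclusion of Proposition \ref{Plast}(c), and that of Proposition \ref{Pblock} for all $K$ triples;
\item the bounds \eqref{good} for the four configurations $\xi$, $\xi'$, $(0,\dots,0)$ and $(1,\dots,1)$;
\item the bounds $\|\rho_{j'}(h_i^0)\|,\|\rho_{j'}(h_i^1)\|\leq e^{-n^{0.8}}$ for all $i$ and all $j'\notin J_0$.
\end{itemize}
The last item holds because $\lambda_{j'}<0$ and the strings have at least $n^{0.9}$ steps. We work on this event.

The strings end by time $n$, and their durations do not depend on the configuration. Hence there is one matrix $Q$ such that for all $\upsilon\in\{0,1\}^K$,
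$$
X(\upsilon)=Qh_K^{\upsilon_K}\cdots h_1^{\upsilon_1}y .
$$
By \eqref{good} and the definition of $R$, the norms of $Q|_V$ and of all the $h_i^0,h_i^1$ are at most $e^{\eta\sqrt n/(K+1)}$. Put $D_i=\mathsf c_i^{-1}h_i^1-h_i^0\in\cA$ and $r_i=D_i-\pi(D_i)\in\cR$. Define
\begin{align*}
F(\upsilon)&=X(\upsilon)\prod_i\mathsf c_i^{-\upsilon_i}=Q(h_K^0+\upsilon_KD_K)\cdots(h_1^0+\upsilon_1D_1)y,\\
P(\upsilon)&=Q(h_K^0+\upsilon_Kr_K)\cdots(h_1^0+\upsilon_1r_1)y .
\end{align*}
Since $\cR$ is an ideal and $\cR^d=0$, the polynomial $P$ has degree less than $d$.

The difference $F(\upsilon)-P(\upsilon)$ is a sum of boundedly many terms $Qa_K\cdots a_1y$. In each of them every $a_i$ is one of $h_i^0$, $r_i$ and $\pi_{j'}(D_i)$, and at least one factor is of the last kind. Also
$$
\|Q|_V\|\prod_i\|a_i\|\leq Ce^{(\eta+K\kappa)\sqrt n}.
$$
Consider a factor $\pi_{j'}(D_i)$ in such a term. If $j'=j$ or $j'\notin J_0$, its norm is at most $e^{-n^{0.8}+O(\sqrt n)}$, and the term is at most $e^{-n^{0.7}}\|y\|$. If $j'\in J_0\setminus\{j\}$ then $a_K\cdots a_1\in\cI_{j'}$, and the term is at most
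$$
Ce^{(\eta+K\kappa)\sqrt n}\|y\|_{j'}\leq Ce^{(K\kappa-3\eta)\sqrt n}\|y\| .
$$
On the other hand, for $\upsilon\in\{\xi,\xi'\}$ the last bound in \eqref{good} gives $\|F(\upsilon)\|\geq ce^{-(\eta+K\kappa)\sqrt n}\|y\|$. As $2K\kappa\leq\eta$, we conclude that
$$
\|F(\upsilon)-P(\upsilon)\|\leq Ce^{-\eta\sqrt n}\|F(\upsilon)\|,\qquad\upsilon\in\{\xi,\xi'\}.
$$

The polynomial $P$ is defined independently of $(\xi,i_0)$; set it equal to $0$ when the durations or the ratios are not as in Proposition \ref{Pblock}, or when the strings do not end by time $n$. By Lemma \ref{Lpoly}, $\|P(\xi')-P(\xi)\|\leq\ve\|P(\xi)\|$ outside an event of probability at most $2\ve$. Hence, with probability $1-O(\ve)$, we have $\|F(\xi')-F(\xi)\|\leq2\ve\|F(\xi)\|$, that is,
$$
\|\mathsf c_{i_0}^{-1}X'-X\|\leq2\ve\|X\| .
$$
Since $\big|\ln|\mathsf c_{i_0}|-s\big|\leq\ve$, the theorem follows.
\qed

\subsection{Proof of Theorem \ref{LLT}}
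Theorem \ref{Col} and Proposition \ref{Plast}(a) do not depend on the choice of the norm. By linearity we may assume that $\psi$ is a probability density. Then
$$
f_n(u)=\sqrt n\,\bbE[\psi(S_n(x)-u\sqrt n)]
$$
is the density of $(S_n(x)-U)/\sqrt n$, where $U$ is an independent variable with density $\psi$. So $f_n(u)du$ converges weakly to the law $\mathsf m$ of $\cM(B)$.

In Theorem \ref{Col} we have $|\ln\|X'\|-\ln\|X\|-s|\leq C\ve$ with probability at least $1-\ve$. Therefore
$$
\limsup_{n\to\infty}\sup_{|s|\leq\kappa}\|f_n-f_n(\cdot+s)\|_1\leq2\ve+\sup_{|r|\leq C\ve}\|\psi-\psi(\cdot+r)\|_1 .
$$
The right hand side tends to $0$ with $\ve$. Let $k_\kappa$ be a continuous probability density supported in $[-\kappa,\kappa]$. We get
$$
\lim_{\kappa\to0}\limsup_{n\to\infty}\|f_n-f_n*k_\kappa\|_1=0 .
$$
For fixed $\kappa$, the densities $f_n*k_\kappa$ converge to $\mathsf m*k_\kappa$ pointwise, hence in $L^1$ by Scheff\'e's lemma. It follows that $(f_n)$ is a Cauchy sequence in $L^1$. Its limit $p$ is a density of $\mathsf m$, and a change of variables completes the proof.
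\qed

\end{document}
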